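\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\D{\mathcal{D}}
\def\Lsys{\mathcal{L}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{True complexity by iterating dual functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gowers and Wolf proved that a system of linear forms of Cauchy--Schwarz
complexity at most 2, with linearly independent squares, has about the expected
number of images in every uniform subset of $\F_p^n$. We give a short proof of
this theorem, with polynomial bounds, which quotes no results beyond the
Cauchy--Schwarz inequality and elementary linear algebra. In particular it needs
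no inverse theorem, no regularity lemma and no equidistribution theory. The
argument takes $U^3$ dual functions repeatedly on a product group until a certain
finite set of directions stops growing. We finish by showing that the same proof
works in every degree, which recovers the $\F_p^n$ case of the Gowers--Wolf
conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, let $G=\F_p^n$, and let $\Lsys=(L_1,\dots,L_m)$ be a system of
linear forms $L_i(y)=\sum_{j=1}^d\gamma_{ij}y_j$ with coefficients in $\F_p$.
Given functions $f_1,\dots,f_m:G\to[-1,1]$, put
\[\Lambda(f_1,\dots,f_m)=\E_{y\in G^d}\prod_{i=1}^m f_i(L_i(y)).\]
If each $f_i$ is the characteristic function of a set $A$ of density $\alpha$,
then this is the proportion of configurations of type $\Lsys$ that lie in $A$, and
one would like to know when it is close to $\alpha^m$. For progressions of length 3
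(with $p$ odd) it is enough that $A$ should be \emph{uniform}, meaning that
$1_A-\alpha$ has small $U^2$-norm. For progressions of length 4 it is not enough,
because the squares of the four forms satisfy a linear relation. The theorem that
concerns us says that such relations are the only obstacle. It involves two
conditions on $\Lsys$, the second of which is due to Green and Tao \cite{GTlin}.

\begin{definition}
The system $\Lsys$ is \emph{square-independent} if the $m$ matrices
$(\gamma_{ij}\gamma_{il})_{j,l\le d}$ are linearly independent over $\F_p$. It has
\emph{Cauchy--Schwarz complexity at most} $2$ if, for each $i$, the forms $L_j$
with $j\ne i$ can be divided into three classes, possibly empty, none of which has
$L_i$ in its span.
\end{definition}

The main theorem of Gowers and Wolf \cite{GW1} states that if both conditions
hold, then for every $\epsilon>0$ there is $c>0$, depending on $\epsilon$, $m$ and
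$p$, such that $|\Lambda(f,\dots,f)|\le\epsilon$ whenever $f:G\to[-1,1]$ satisfies
$\|f\|_{U^2}\le c$. We shall prove it in the stronger form
\[|\Lambda(f_1,\dots,f_m)|\le\min_i\|f_i\|_{U^2}^{1/C},\qquad C=C(m,p).\]

The earlier proofs are of two kinds. Those of the first kind decompose $f$ by means
of the $U^3$ inverse theorem \cite{GTu3}, arrange for the resulting quadratic forms
to have high rank, and then compute with Gauss sums. This gave a tower-type bound in
\cite{GW1} and a doubly exponential one in \cite{GW2}. The method was extended to
higher degrees in \cite{GW3,HL,HHL} and to $\Z_N$ in \cite{GW4,GTreg,Alt}.

Proofs of the second kind use only the Cauchy--Schwarz inequality, and give
polynomial bounds. Manners found one for six forms in three variables \cite{M1},
and Candela, Gonz\'alez-S\'anchez and Szegedy treated some further families
\cite{CGS}. Manners then dealt with all systems \cite{M2}, so the inequality above
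is due to him, and his is the work closest to ours. His proof is long, because it
develops a formalism in which computations in multilinear algebra are encoded as
``arithmetic circuits'' made of Cauchy--Schwarz steps. Our contribution is an
argument of the second kind in which no such sequence of steps has to be designed.

To see the idea, consider the model function
$K(x)=\exp(2\pi i\sum_j q_j(x_j)/p)$ on a power of $G$, where the $q_j$ are
quadratic forms with associated bilinear forms $\beta_j$. For coefficient vectors
$a$ and $b$, the expression $K(x+ah_1+bh_2)$ is a function of $h_1$ times a
function of $h_2$ precisely when $\sum_j a_jb_j\beta_j=0$. So whether $K$
``splits'' along $(a,b)$ is a linear condition on the coordinatewise product $ab$.
The system $\Lsys$ supplies some pairs along which there is splitting, and
square-independence says that a linear combination of their products is the one we
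need. For general functions, the difficulty is to justify taking linear
combinations. We shall show that if $K$ splits along seven vertices of a cube of
pairs, then its dual function splits along the eighth. As there are only boundedly
many pairs, a bounded number of dual functions leads to a set of pairs that is
closed under completing cubes, and an elementary lemma shows that this set is again
defined by linear conditions on $ab$.

Several of the ingredients are borrowed. Dual functions and anti-uniformity come
from Green and Tao \cite{GTprimes}. The device of replacing a function in an
average by a dual function is used in the degree-lowering arguments of Peluse and
Prendiville \cite{P,PP}, and Manners calls it \emph{stashing}. The principle that a
dual function inherits structure from its arguments underlies the concatenation
theorems of Tao and Ziegler \cite{TZ}. The insight that the problem comes down to
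obtaining bilinearity from repeated additions is from \cite{M2}. What we believe
to be new is the use of one function on $G^{m-1}$ to carry all the relations at
once, together with the closure argument of Section 3. Everything that we use is
proved below.

\section{Uniformity norms and dual functions}

In this section $X$ is a finite Abelian group. All functions are real-valued, and
\emph{bounded} means taking values in $[-1,1]$. We write
$\ip{f,g}=\E_xf(x)g(x)$ and $\|f\|_2^2=\ip{f,f}$. The uniformity norms of \cite{G}
(a seminorm when $k=1$) are given by
\[\|f\|_{U^k}^{2^k}=\E_{x\in X,\,t\in X^k}\prod_{\omega\in\{0,1\}^k}
f(x+\omega\cdot t).\]

\begin{definition}
A function of $k$ variables $h_1,\dots,h_k$ is \emph{decomposable} if it is a
convex combination of products $b_1\cdots b_k$, where each $b_r$ is bounded and
does not depend on $h_r$.
\end{definition}

A bounded function that omits one of the variables is decomposable, and products
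and averages of decomposable functions are decomposable. We shall use these remarks
constantly, together with the following standard inequality.

\begin{lemma}\label{box}
If $\Phi:X^k\to\R$ is decomposable, then for every $f:X\to\R$ and $x\in X$,
\[|\E_{h\in X^k}f(x+h_1+\dots+h_k)\Phi(h)|\le\|f\|_{U^k}.\]
\end{lemma}

\begin{proof}
We may assume that $\Phi=b_1\cdots b_k$. If $k=1$ then $\Phi$ is constant and the
result is clear. Otherwise, apply Cauchy--Schwarz in $h_1,\dots,h_{k-1}$ to remove
$b_k$, which replaces $h_k$ by two copies $h_k$ and $h_k'$. Once these are fixed, we
have an average of the original kind in $k-1$ variables, with $f$ replaced by
$f\cdot f(\cdot+s)$, where $s=h_k'-h_k$. By induction and Jensen's inequality, the
square of the left-hand side is at most
\[\E_s\|f\cdot f(\cdot+s)\|_{U^{k-1}}
\le\bigl(\E_s\|f\cdot f(\cdot+s)\|_{U^{k-1}}^{2^{k-1}}\bigr)^{1/2^{k-1}}
=\|f\|_{U^k}^2.\qedhere\]
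\end{proof}

Call $g$ \emph{anti-uniform} if it is bounded and $|\ip{f,g}|\le\|f\|_{U^3}$ for
every $f$. By Lemma \ref{box}, averaged over $x$, a sufficient condition is that
$g(x+h_1+h_2+h_3)$ should be decomposable for each $x$.

For a bounded function $g$ and $t=(t_1,t_2)\in X^2$, define
\[g_t(x)=g(x+t_1)g(x+t_2)g(x+t_1+t_2),\qquad
T_gF=\E_t\ip{F,g_t}g_t,\qquad \D g=T_gg.\]
The operator $T_g$ is self-adjoint and takes bounded functions to bounded
functions. Expanding the definition shows that $\D g$ is the usual \emph{dual
function},
\begin{equation}\label{dual}
\D g(x)=\E_{s\in X^3}\prod_{\omega\in\{0,1\}^3\setminus\{0\}}g(x+\omega\cdot s),
\end{equation}
so that $\ip{g,\D g}=\|g\|_{U^3}^8$. The useful feature of $g_t$ is the identity
\begin{equation}\label{shift}
g_{t-(h_1,h_2)}(x+h_1+h_2)=g(x+t_1+h_2)\,g(x+t_2+h_1)\,g(x+t_1+t_2),
\end{equation}
in which no factor on the right involves both $h_1$ and $h_2$.

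\begin{lemma}\label{anti}
Let $g:X\to[-1,1]$.

(i) For every bounded $\theta:X^2\to\R$, the function $\E_t\theta(t)g_t$ is
anti-uniform. In particular, $\D g$ is anti-uniform.

(ii) If $g$ is anti-uniform, then $\|\D g\|_2\ge\ip{g,\D g}\ge\|g\|_2^{16}$.
\end{lemma}

\begin{proof}
For (i), evaluate the function at $x+h_1+h_2+h_3$ and replace $t$ by
$t-(h_1,h_2)$. The factor $\theta$ omits $h_3$, and by \eqref{shift} each of the
other three factors omits $h_1$ or $h_2$. For (ii), we have
$\|g\|_2^2\le\|g\|_{U^3}$ by anti-uniformity, and
$\|g\|_{U^3}^8=\ip{g,\D g}\le\|\D g\|_2$ since $g$ is bounded.
\end{proof}

The next lemma is the only place where Cauchy--Schwarz complexity is needed.

\begin{lemma}\label{stash}
Let $\Lsys$ have Cauchy--Schwarz complexity at most 2, let $f_1,\dots,f_m$ be
bounded functions on $G$, and let $\delta=|\Lambda(f_1,\dots,f_m)|$. Then there are
bounded functions $g_1,\dots,g_{m-1}$ on $G$ such that
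\[|\Lambda(\D g_1,\dots,\D g_{m-1},f_m)|\ge\delta^{16^{m-1}}.\]
\end{lemma}

\begin{proof}
It suffices to show that any one $f_i$ can be replaced by a dual function at the
cost of replacing $\delta$ by $\delta^{16}$, for then we can do this for
$i=1,\dots,m-1$ in turn. Let
\[g(x)=\E_{y:\,L_i(y)=x}\prod_{j\ne i}f_j(L_j(y)).\]
Putting a function $\phi$ in the $i$th place of $\Lambda$ gives $\ip{\phi,g}$.
Taking $\phi=f_i$ shows that $\|g\|_2\ge\delta$.

By hypothesis there are $w_1,w_2,w_3\in\F_p^d$ such that $L_i(w_r)=1$ for each $r$,
while every other form vanishes at some $w_r$. Translating $y$ by $\sum_rw_rh_r$
gives
\[g(x+h_1+h_2+h_3)=\E_{y:\,L_i(y)=x}\prod_{j\ne i}
f_j\Bigl(L_j(y)+\sum_rL_j(w_r)h_r\Bigr),\]
and each factor omits some $h_r$. So $g$ is anti-uniform, and
$\ip{\D g,g}\ge\delta^{16}$ by Lemma \ref{anti}.
\end{proof}

\section{Square-independent systems are controlled by the $U^2$-norm}

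Let $\Lsys$ be square-independent, with $m\ge2$. An invertible linear change of
variables affects neither $\Lambda$ nor our hypotheses, so we shall assume that
$L_m(y)=y_1$. From now on
\[V=\F_p^{m-1}\qquad\text{and}\qquad X=G^{m-1}.\]
For $a,b\in V$ and $h\in G$, we write $ab\in V$ for the coordinatewise product and
$ah$ for $(a_1h,\dots,a_{m-1}h)\in X$. Let
$c_j=(\gamma_{1j},\dots,\gamma_{m-1,j})\in V$, and set
\[L(y)=(L_1(y),\dots,L_{m-1}(y))=c_1y_1+\dots+c_dy_d.\]
We shall use square-independence in the form
\begin{equation}\label{span}
c_1c_1\in\operatorname{span}\{c_jc_l:(j,l)\ne(1,1)\}.
\end{equation}
Indeed, if this failed, then some linear functional $v\mapsto\sum_{i<m}\mu_iv_i$
would take the value 1 at $c_1c_1$ and 0 at the other products. That would give
$\sum_{i<m}\mu_i\gamma_{ij}\gamma_{il}=\gamma_{mj}\gamma_{ml}$ for all $j$ and $l$,
which is a forbidden relation.

\subsection{Dual functions complete cubes}

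\begin{definition}
A function $F:X\to\R$ \emph{splits along} $(a,b)\in V^2$ if, for every $x\in X$,
the function $(h_1,h_2)\mapsto F(x+ah_1+bh_2)$ on $G^2$ is decomposable. We write
$S(F)$ for the set of pairs along which $F$ splits.
\end{definition}

\begin{lemma}\label{cube}
Let $g:X\to[-1,1]$.

(i) $S(F)\subset S(T_gF)$ for every $F:X\to\R$.

(ii) Let $z,z_1,z_2,z_3\in V^2$. If $z+\sum_r\omega_rz_r\in S(g)$ for every
non-zero $\omega\in\{0,1\}^3$, then $z\in S(\D g)$.
\end{lemma}

\begin{proof}
For $z=(a,b)$, abbreviate $ah_1+bh_2$ to $z(h)$.

(i) Let $z=(a,b)\in S(F)$. We have $T_gF(x)=\E_{x',t}F(x')g_t(x')g_t(x)$. Replace
$x$ by $x+z(h)$, and make the substitutions $x'\mapsto x'+z(h)$ and
$t\mapsto t-(ah_1,bh_2)$. The first factor becomes a decomposable function of $h$ by
hypothesis, and the other two do so by \eqref{shift}.

(ii) Substituting $s_r\mapsto s_r+z_r(h)$ in \eqref{dual} gives
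\[\D g(x+z(h))=\E_s\prod_{\omega\ne0}
g\Bigl(x+\omega\cdot s+\bigl(z+\textstyle\sum_r\omega_rz_r\bigr)(h)\Bigr),\]
and all seven factors are decomposable.
\end{proof}

Accordingly, let us call a set $S\subset V^2$ \emph{closed} if it contains $z$
whenever it contains $z+\sum_r\omega_rz_r$ for every non-zero $\omega\in\{0,1\}^3$.
Call a pair $(a,b)$ \emph{null} if $ab=0$.

\begin{lemma}\label{closed}
If $S\subset V^2$ is closed and contains every null pair, then there is a subspace
$W$ of $V$ such that $S=\{(a,b):ab\in W\}$.
\end{lemma}

\begin{proof}
We begin with an observation.
\begin{itemize}
\item[$(*)$] If $z\in S$ and $U$ is a subspace of $V^2$ consisting of null pairs,
then $\{u\in U:z+u\in S\}$ is a subspace.
\end{itemize}
As $p$ is prime, we need only check closure under addition. If $u$ and $u'$ belong
to the set, then $S$ contains $0$, $u$, $u'$, $u+u'$, $z$, $z+u$ and $z+u'$. These
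are seven vertices of a cube, so $S$ contains the eighth, $z+u+u'$. Applying $(*)$
with $z=(a,0)$ and $U=\{0\}\times V$, we find that for each $a$ the \emph{fibre}
$\{b:(a,b)\in S\}$ is a subspace. The same is true with $a$ and $b$ interchanged.

Now let $(a,b)\in S$ and fix $i$. We claim that if $(a_i,b_i)$ is replaced by any
other two scalars with the same product, then the pair stays in $S$. Write $e_i$ for
the $i$th standard basis vector of $V$.

Suppose first that $a_i=0$. Then $(a,e_i)$ is null, so $e_i$ lies in the fibre over
$a$, and we may change $b_i$ as we please. Likewise, if $b_i=0$ we may change $a_i$
as we please. Passing through $(0,0)$, we obtain the claim when $a_ib_i=0$.

For the remaining case, write $a=a'+a''$ and $b=b'+b''$, where $a'=a_ie_i$ and
$b'=b_ie_i$. Then $(a,b)$ is the sum of the null pairs $z=(a'',b')$ and
$u=(a',b'')$. By $(*)$, applied to the line spanned by $u$, the pair
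$z+\mu u=(\mu a'+a'',\,b'+\mu b'')$ lies in $S$ for every $\mu\ne0$. Since fibres
are subspaces, so does $(\mu a'+a'',\,\mu^{-1}b'+b'')$. This replaces $(a_i,b_i)$ by
$(\mu a_i,\mu^{-1}b_i)$, and the claim follows.

Applying the claim in each coordinate, we see that $(a,b)\in S$ if and only if
$(\mathbf{1},ab)\in S$, where $\mathbf{1}=(1,\dots,1)$. So we can take $W$ to be the
fibre over $\mathbf{1}$.
\end{proof}

\subsection{Iteration completes the proof}

We still need a function with which to start. Given a bounded function $f_m$ on
$G$, define a linear functional on functions $F:X\to\R$ by
\[\lambda(F)=\E_{y\in G^d}f_m(y_1)F(L(y)).\]

\begin{lemma}\label{start}
Let $g_1,\dots,g_{m-1}$ be bounded functions on $G$, let $g(x)=\prod_ig_i(x_i)$,
and let $K=\E_t\lambda(g_t)g_t$. Then $K$ is anti-uniform and
$\ip{K,F}=\lambda(T_gF)$ for every $F$. Moreover, $S(K)$ contains every null pair
and every pair $(c_j,c_l)$ with $(j,l)\ne(1,1)$.
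\end{lemma}

\begin{proof}
Anti-uniformity follows from Lemma \ref{anti}(i), and both $\ip{K,F}$ and
$\lambda(T_gF)$ are equal to $\E_t\lambda(g_t)\ip{F,g_t}$.

Each $g_t$ is a product of bounded functions of single coordinates. If $ab=0$, then
no coordinate of $x+ah_1+bh_2$ involves both $h_1$ and $h_2$. So each $g_t$ splits
along $(a,b)$, and therefore so does $K$.

Finally, in the formula
\[K(x)=\E_{y,t}f_m(y_1)\,g_t(L(y))\,g_t(x),\]
replace $x$ by $x+c_jh_1+c_lh_2$. Add $h_1$ to $y_j$ and then $h_2$ to $y_l$, which
adds $c_jh_1+c_lh_2$ to $L(y)$, and subtract $(c_jh_1,c_lh_2)$ from $t$. The last
two factors become decomposable by \eqref{shift}. If $(j,l)\ne(1,1)$, then the first
factor omits $h_1$ or $h_2$, so it is decomposable as well.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $\Lsys=(L_1,\dots,L_m)$ be a square-independent system of Cauchy--Schwarz
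complexity at most 2, and let $C=16^{m+p^{2m}}$. Then for all $n$ and all
$f_1,\dots,f_m:\F_p^n\to[-1,1]$,
\[|\Lambda(f_1,\dots,f_m)|\le\min_i\|f_i\|_{U^2}^{1/C}.\]
In particular, $|\Lambda(f,\dots,f)|\le\epsilon$ whenever $f$ is bounded and
$\|f\|_{U^2}\le\epsilon^C$.
\end{theorem}

\begin{proof}
The case $m=1$ follows from Lemma \ref{box} with $k=2$ and $\Phi=1$. For $m\ge2$,
let $\delta=|\Lambda(f_1,\dots,f_m)|$. By symmetry it is enough to show that
$\|f_m\|_{U^2}\ge\delta^C$.

Take $g_1,\dots,g_{m-1}$ from Lemma \ref{stash}, form $g$ and $K$ as in Lemma
\ref{start}, and define
\[K_0=K,\qquad K_{r+1}=\D K_r.\]
Since $\D g(x)=\prod_i\D g_i(x_i)$, we have
\[\|K_0\|_2\ge|\ip{K_0,g}|=|\lambda(\D g)|
=|\Lambda(\D g_1,\dots,\D g_{m-1},f_m)|\ge\delta^{16^{m-1}}.\]
Every $K_r$ is anti-uniform, so Lemma \ref{anti}(ii) gives
$\|K_r\|_2\ge\delta^{16^{m-1+r}}$ for all $r$.

By Lemma \ref{cube}(i), the sets $S(K_r)$ form an increasing sequence of subsets of
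$V^2$. Hence $S(K_R)=S(K_{R+1})$ for some $R\le|V|^2\le p^{2m}$, and Lemma
\ref{cube}(ii) then says that $S(K_R)$ is closed. It contains $S(K_0)$, so by Lemmas
\ref{closed} and \ref{start} it has the form $\{(a,b):ab\in W\}$, for a subspace $W$
that contains $c_jc_l$ whenever $(j,l)\ne(1,1)$. By \eqref{span}, $W$ contains
$c_1c_1$ too. That is, $K_R$ splits along $(c_1,c_1)$.

It remains to return to $f_m$. We have $K_R=T_{K_{R-1}}\cdots T_{K_0}K_0$, and
these operators are self-adjoint, so
\[\|K_R\|_2^2=\ip{K_0,\,T_{K_0}\cdots T_{K_{R-1}}K_R}=\lambda(F),
\qquad\text{where }F=T_gT_{K_0}\cdots T_{K_{R-1}}K_R.\]
By Lemma \ref{cube}(i), $F$ also splits along $(c_1,c_1)$. Adding $h_1+h_2$ to
$y_1$ and applying Lemma \ref{box} for each $y$, we obtain
\[\lambda(F)=\E_y\E_{h_1,h_2}f_m(y_1+h_1+h_2)\,F(L(y)+c_1h_1+c_1h_2)
\le\|f_m\|_{U^2}.\]
Therefore $\|f_m\|_{U^2}\ge\|K_R\|_2^2\ge\delta^{2\cdot16^{m-1+R}}\ge\delta^C$.
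\end{proof}

\begin{corollary}
Let $\Lsys$ and $C$ be as in Theorem \ref{main}, and let $A\subset\F_p^n$ have
density $\alpha$. If $y$ is chosen uniformly from $(\F_p^n)^d$, then
\[\bigl|\mathbb{P}(L_1(y),\dots,L_m(y)\in A)-\alpha^m\bigr|
\le m\|1_A-\alpha\|_{U^2}^{1/C}.\]
\end{corollary}

\begin{proof}
The difference is the sum of the $m$ terms
$\Lambda(\alpha,\dots,\alpha,1_A-\alpha,1_A,\dots,1_A)$, and Theorem \ref{main}
applies to each of them.
\end{proof}

\section{Concluding remarks}

Gowers and Wolf conjectured that the restriction on Cauchy--Schwarz complexity can
be removed, and that an analogous statement holds in every degree. For $\F_p^n$ this
was proved in \cite{GW3,HHL}, and with polynomial bounds in \cite{M2}. Our argument
gives this result as well.

\begin{theorem}\label{general}
Let $k\ge2$, and suppose that the $m$ tensors
$L_i^{\otimes k}=(\gamma_{ij_1}\cdots\gamma_{ij_k})_{j_1,\dots,j_k\le d}$ are
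linearly independent over $\F_p$. Then there is $C=C(k,m,p)$ such that
$|\Lambda(f_1,\dots,f_m)|\le\min_i\|f_i\|_{U^k}^{1/C}$ for all
$f_1,\dots,f_m:\F_p^n\to[-1,1]$.
\end{theorem}

\begin{proof}
The forms are non-zero and no two are proportional. So if $k\ge m-1$, then in the
proof of Lemma \ref{stash} we can choose $w_1,\dots,w_k$ with $L_i(w_r)=1$ for each
$r$ and with every other form vanishing at some $w_r$. Then $g(x+h_1+\dots+h_k)$ is
decomposable, and Lemma \ref{box} gives the result with $C=1$. Also, the tensors
$L_i^{\otimes(k+1)}$ are independent, since $\sum_i\mu_iL_i^{\otimes(k+1)}=0$
implies that $\sum_i\mu_i\gamma_{ij}L_i^{\otimes k}=0$ for every $j$. By downward
induction we may therefore assume the theorem for $k+1$, with some exponent $C'$.

We now repeat the argument, with $U^{k+1}$ in place of $U^3$, cubes of dimension
$k+1$ in place of cubes of dimension 3, and
\[g_t(x)=\prod_{\omega\in\{0,1\}^k\setminus\{0\}}g(x+\omega\cdot t)
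\qquad(t\in X^k).\]
Pairs become $k$-tuples $z\in V^k$, which we regard as $(m-1)\times k$ matrices. A
function $F$ splits along $z$ if $F(x+zh)$ is a decomposable function of $h\in G^k$
for each $x$, and $z$ is null if every row contains a zero. The analogue of
\eqref{shift} is that the factor of $g_{t-h}(x+h_1+\dots+h_k)$ indexed by $\omega$
omits $h_r$ whenever $\omega_r=1$. With this, the proofs of \eqref{span} and of
Lemmas \ref{anti}, \ref{cube} and \ref{start} go through as before. The exponent 16
becomes $2^{k+2}$, and the pairs $(c_j,c_l)$ become the tuples
$(c_{j_1},\dots,c_{j_k})$ in which not every $j_r$ is 1. In Lemma \ref{stash}, the
inductive hypothesis gives $\delta^2\le\ip{g,g}\le\|g\|_{U^{k+1}}^{1/C'}$, so each
replacement turns $\delta$ into at least $\delta^{2^{k+2}C'}$.

Only Lemma \ref{closed} needs a further idea. Index the columns by $\Z/k\Z$. For a
map $\sigma$ from rows to columns, let $U_\sigma$ be the space of matrices supported
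on the positions $(i,\sigma(i))$. Given $z\in S$, write $z=z_0+\dots+z_{k-1}$ with
$z_r\in U_{\sigma+r}$. For $u,u'\in U_\sigma$, consider the cube at $z$ with edges
$u,u',-z_1,\dots,-z_{k-1}$. All its vertices other than $z$, $z+u$, $z+u'$ and
$z+u+u'$ are null. So $(*)$ holds with $U=U_\sigma$.

Taking $\sigma$ constant shows that if all columns but one are fixed, then the
values of that column which give an element of $S$ form a subspace. Hence, as
before, if a row of $z$ has a zero entry then we may change its other entries
freely. Next, since $z-z_0$ is null, $(*)$ allows us to multiply all the entries in
the positions $(i,\sigma(i))$ by any $\mu\ne0$. Do this with $\mu$ and then with
$\mu^{-1}$, for two maps $\sigma$ that differ in a single row. The effect is to
multiply one entry of that row by $\mu$ and another by $\mu^{-1}$. These moves
connect any two rows with the same product. Thus $z\in S$ if and only if the product
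of its columns lies in the subspace $W=\{w:(\mathbf{1},\dots,\mathbf{1},w)\in S\}$.

The proof of Theorem \ref{main} now gives $R\le p^{k(m-1)}$ such that $K_R$ splits
along $(c_1,\dots,c_1)$, and its last step gives $\|K_R\|_2^2\le\|f_m\|_{U^k}$. Since
$\|K_R\|_2$ is at least $\delta$ raised to a power depending only on $k$, $m$ and
$p$, this finishes the proof.
\end{proof}

The price of waiting for the sets $S(K_r)$ to stabilize is a very large exponent
$C$. The exponent obtained in \cite{M2} is far better, and for a fixed system with
integer coefficients it does not depend on $p$. Some dependence on $p$ or on the
size of the coefficients is unavoidable, by \cite[Theorem 1.7]{M1}.

\end{document}
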